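\documentclass[a4paper,11pt]{amsart}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\HH}{\operatorname{HH}}
\newcommand{\HP}{\operatorname{HP}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\TP}{\operatorname{TP}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ten}{\otimes}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}

\begin{document}
\baselineskip=15pt
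\title[Frobenius invariance of the Hochschild complex]{Frobenius invariance of the Hochschild complex of a smooth and proper dg category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a family of smooth and proper dg categories in characteristic $p$, we show that the $K$-theory class of the Hochschild complex is fixed by Frobenius, up to $p$-power torsion. We deduce that over the complex numbers, the Chern classes of its Hochschild homology are killed by the denominators of the Bernoulli numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth quasi-projective variety over a field and $\ca$ a smooth and proper dg category over $S$, as in \cite{Perry}. Tensor products are derived. The Hochschild complex $\HH(\ca/S)$ is a perfect complex on $S$ whose formation commutes with base change. It carries an action of the circle group $\T$, which encodes Connes' differential and is a derived invariant \cite{Keller98, ArmentaKeller}. We are interested in the constraints which this structure imposes on the class
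\[
h(\ca)=[\HH(\ca/S)]\in K_0(S).
\]
When the sheaves $\HH_n(\ca/S)$ are locally free, we also consider the bundles
\[
H^{\ev}=\bigoplus_n \HH_{2n}(\ca/S)\qquad\text{and}\qquad H^{\odd}=\bigoplus_n \HH_{2n+1}(\ca/S).
\]
If $\ca=\per(X)$ for a smooth projective morphism $X\to S$, the Grothendieck--Riemann--Roch theorem shows that the Chern classes of $h(\ca)$ are torsion. Related vanishing theorems for Hodge bundles are due to Mumford \cite{Mumford}, van der Geer \cite{vanderGeer} and Esnault--Viehweg \cite{EsnaultViehweg}. Over $\C$, the bundles $H^{\ev}$ and $H^{\odd}$ have the Chern classes of local systems of $\Q$-vector spaces. By a theorem of Grothendieck \cite{Grothendieck}, sharpened by Eckmann--Mislin \cite{EckmannMislin}, it follows that
\begin{equation}\label{eq:Bernoulli}
w_i\, c_i(H^{\ev})=w_i\, c_i(H^{\odd})=0 \quad\text{in } H^{2i}(S(\C),\Z)
\end{equation}
for all $i>0$. Here $w_i$ is the largest integer $N$ such that the exponent of $(\Z/N)^\times$ divides $i$. Thus $w_i=2$ for odd $i$, and for even $i$ it is the denominator of $B_i/2i$, namely $24, 240, 504,\ldots$

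An arbitrary $\ca$ has no tangent bundle, and the existence of a rational structure on its periodic cyclic homology is the subject of the lattice conjecture \cite{KKP, Blanc}. The Gauss--Manin connection \cite{Getzler} shows that the classes in~(\ref{eq:Bernoulli}) are torsion, but gives no bound on their order and no information in the Chow groups. Here we prove~(\ref{eq:Bernoulli}) for every $\ca$ and show that the bound is optimal at all odd primes. We obtain it from the relation
\begin{equation}\label{eq:Frobenius}
(p^i-1)\,c_i(h(\ca))=0\quad\text{in } \CH^i(S)[1/p],
\end{equation}
which we establish in every characteristic $p>0$, without any hypothesis of liftability or degeneration. The idea of comparing the Hodge and conjugate filtrations for this purpose is van der Geer's \cite{vanderGeer}, in the case of abelian schemes. The noncommutative conjugate filtration is due to Kaledin \cite{Kaledin}, and was studied in families, for odd $p$, by Petrov--Vaintrob--Vologodsky \cite{PVV}. We use Mathew's approach \cite{Mathew} through the cyclotomic Frobenius, and refine his count of dimensions over a perfect field to an identity in $K_0$.

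These results fall short of a full noncommutative Riemann--Roch theorem in two respects. In characteristic $p$, we do not control the $p$-primary torsion. In characteristic zero, we prove that the Chern classes of $h(\ca)$ are torsion \emph{in the Chow groups} only when $\ca$ is an admissible subcategory of some $\per(X)$. We do not prove the lattice conjecture itself.

\section{The Tate functor}\label{s:Tate}

Let $R_0$ be a regular noetherian domain of characteristic $p$ and let $R$ be its perfection, the colimit of copies of $R_0$ along the Frobenius map $F$. Since $F$ is flat \cite{Kunz}, the ring $R$ is a coherent domain over which every finitely presented module is perfect. In particular, such a module has a class in $K_0(R)$, and this class is additive in exact sequences.

Topological Hochschild homology is a symmetric monoidal functor from dg categories over $R$ to $\THH(R)$-modules with a compatible $\T$-action, and we have
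\[
\HH(A/R)=\THH(A)\ten_{\THH(R)}R.
\]
As usual, we put $\TP(A)=\THH(A)^{t\T}$ and $\HP(A/R)=\HH(A/R)^{t\T}$. We call
\[
T(A)=\THH(A)^{tC_p}
\]
the \emph{Tate functor}. It is lax symmetric monoidal, and the cyclotomic Frobenius $\phi:\THH(A)\to T(A)$ is a lax symmetric monoidal natural transformation \cite{NikolausScholze, AMN}. We need the following facts, for which we refer to section~6 of \cite{BMS} and section~IV.4 of \cite{NikolausScholze}.
\begin{itemize}
\item[(a)] We have $\pi_*\THH(R)=R[\sigma]$ and $\pi_*\TP(R)=W(R)[t^{\pm1}]$, where $|\sigma|=2$ and $|t|=-2$. The class $\sigma$ lifts to $\THH(R)^{h\T}$, and the image of this lift in $\TP(R)$ is $pt^{-1}$ up to a unit.
\item[(b)] The maps $\TP(R)\to R^{t\T}$ and $\TP(R)\to T(R)$ identify both $\pi_*R^{t\T}$ and $\pi_*T(R)$ with $\pi_*\TP(R)/p=R[t^{\pm1}]$. Under this identification, $\phi$ induces the map $F:R\to R$ on $\pi_0$.
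\item[(c)] For every $\THH(R)$-module $M$ with a compatible $\T$-action, the map
\[
M^{t\T}\ten_{\TP(R)}T(R)\to M^{tC_p}
\]
is an equivalence.
\end{itemize}
By (a), the ring $R$ is the cone of a $\T$-equivariant map $\sigma:\THH(R)[2]\to\THH(R)$. Hence the map
\begin{equation}\label{eq:modp}
\TP(A)\ten_{\TP(R)}R^{t\T}\to\HP(A/R)
\end{equation}
is an equivalence. By (b), the $\TP(R)$-modules $R^{t\T}$ and $T(R)$ are both equivalent to the cone of multiplication by $p$. Using (c), we get equivalences of $\TP(R)$-modules $T(A)\simeq\TP(A)/p\simeq\HP(A/R)$, and thus isomorphisms of $R$-modules
\begin{equation}\label{eq:TateHP}
\pi_nT(A)\cong\HP_n(A/R).
\end{equation}

We say that a smooth and proper dg category $A$ over a commutative ring is \emph{degenerate} if the modules $\HH_n(A)$ are projective and all differentials vanish in the spectral sequence
\[
\HH_*(A)[t^{\pm1}]\Longrightarrow\HP_*(A).
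\]
The spectral sequence is linear and natural in the ground ring, so this property is stable under base change. If the $\HH_n(A)$ are projective, it may be checked after base change along an injective ring homomorphism.

For a perfect field, the following theorem is contained in \cite{Mathew}. The method of proof comes from \cite{AMN}.

\begin{theo}\label{thm:Tate}
Let $A$ be smooth and proper over $R$. Then $\phi$ induces an equivalence
\[
\THH(A)\ten_{\THH(R),\,\phi}T(R)\to T(A).
\]
\end{theo}

\begin{cor}\label{cor:perfect}
We have $F^*h(A)=h(A)$ in $K_0(R)$. If $A$ is degenerate, we also have $F^*[H^{\ev}]=[H^{\ev}]$ and $F^*[H^{\odd}]=[H^{\odd}]$.
\end{cor}

\begin{proof}[Proof of the Corollary]
Consider the modules $N$ over $T(R)$, or over $R^{t\T}$, whose homotopy groups are finitely presented over $R$. Since $R$ is coherent, they form a thick subcategory. Their homotopy groups are $2$-periodic, so
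\[
\chi(N)=[\pi_0N]-[\pi_1N]\in K_0(R)
\]
is additive in triangles. We compute $\chi$ on both sides of~(\ref{eq:TateHP}).

The Postnikov filtration of $\HH(A/R)$ is finite and $\T$-equivariant. The action on each subquotient is trivial, because $B\T$ is simply connected. Hence $\HP(A/R)$ has a finite filtration whose subquotients have as homotopy groups the modules $\HH_n(A/R)[t^{\pm1}]$, shifted by $n$. This gives
\[
\chi(\HP(A/R))=h(A).
\]

Since $A$ is dualizable, the $\THH(R)$-module $\THH(A)$ is perfect. The ring $\THH(R)$ is connective with $\pi_0=R$. So each finitely generated projective $R$-module $P$ lifts to a projective $\THH(R)$-module $\widetilde P$, and $[P]\mapsto[\widetilde P]$ is an isomorphism $K_0(R)\to K_0(\THH(R))$ whose inverse is given by $?\ten_{\THH(R)}R$. In particular, $[\THH(A)]$ corresponds to $h(A)$. By (b), we have
\begin{equation}\label{eq:cell}
\pi_*\bigl(\widetilde P\ten_{\THH(R),\,\phi}T(R)\bigr)=(F^*P)[t^{\pm1}].
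\end{equation}
The theorem therefore yields $\chi(T(A))=F^*h(A)$, and the first claim follows.

Now suppose that $A$ is degenerate and put $P_n=\HH_n(A/R)$. The modules $\HP_0(A/R)$ and $\HP_1(A/R)$ are then projective, with classes $[H^{\ev}]$ and $[H^{\odd}]$. Let $m$ be the least integer with $P_m\neq0$. The lowest homotopy group of $\THH(A)$ is $P_m$, in degree $m$, and we choose a map $\widetilde P_m[m]\to\THH(A)$ which induces the identity on it. We pass to the cone and repeat. A bounded below $\THH(R)$-module vanishes as soon as its tensor product with $R$ does, so we obtain a finite filtration of $\THH(A)$ with subquotients $\widetilde P_n[n]$. By the theorem, it induces a finite filtration
\[
0=N_{m-1}\to N_m\to N_{m+1}\to\cdots\to T(A)
\]
whose subquotients are described by~(\ref{eq:cell}). Let $r(N)$ denote the generic rank of $\pi_0N\oplus\pi_1N$, and let
\[
\partial_n:F^*P_n\to\pi_{n-1}N_{n-1}
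\]
be the connecting map. We have
\[
r(N_n)=r(N_{n-1})+\operatorname{rk}P_n-2\operatorname{rk}\partial_n.
\]
By~(\ref{eq:TateHP}), the number $r(T(A))$ is the sum of the ranks of the $P_n$. So every $\partial_n$ has generic rank zero. If $\pi_*N_{n-1}$ is projective, this forces $\partial_n=0$, and then $\pi_*N_n$ is projective as well. By induction, all the $\partial_n$ vanish. Thus $[\pi_0T(A)]=F^*[H^{\ev}]$ and $[\pi_1T(A)]=F^*[H^{\odd}]$, and we conclude by~(\ref{eq:TateHP}).
\end{proof}

\begin{proof}[Proof of the Theorem]
Let $A$ and $A'$ be smooth and proper over $R$. As we have just seen, $\HH(A/R)$ is a finite extension of shifts of finitely presented modules with trivial $\T$-action. These modules are perfect, so $\HH(A/R)$ lies in the thick subcategory generated by $R$ with the trivial action. For any $R$-module $M'$ with $\T$-action, the map
\[
M^{t\T}\ten_{R^{t\T}}M'^{\,t\T}\to(M\ten_RM')^{t\T}
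\]
is an equivalence for $M=R$, hence for every $M$ in this thick subcategory. Therefore
\[
\HP(A/R)\ten_{R^{t\T}}\HP(A'/R)\to\HP(A\ten_RA'/R)
\]
is an equivalence. In view of~(\ref{eq:modp}), this means that the cone $Z$ of
\[
\TP(A)\ten_{\TP(R)}\TP(A')\to\TP(A\ten_RA')
\]
satisfies $Z/p=0$. Hence $Z\ten_{\TP(R)}T(R)=0$. By (c), the map
\[
T(A)\ten_{T(R)}T(A')\to T(A\ten_RA')
\]
is an equivalence.

The map in the statement is thus a symmetric monoidal natural transformation between two symmetric monoidal functors, defined on the category of smooth and proper dg categories over $R$. Each object $A$ of this category is dualizable, with dual $A^{op}$. Such a transformation is invertible: the inverse of its value at $A$ is the transpose of its value at $A^{op}$.
\end{proof}

\section{Frobenius invariance}

Let $S$ be a smooth quasi-projective variety over a field of characteristic $p$, let $F$ be its absolute Frobenius, and let $\ca$ be smooth and proper over $S$. We call $\ca$ degenerate if its base change to every affine scheme over $S$ is degenerate. Let $x\in K_0(S)$ be the class $h(\ca)$ or, when $\ca$ is degenerate, one of the classes $[H^{\ev}]$ and $[H^{\odd}]$.

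By Jouanolou's lemma \cite{Jouanolou}, there is a torsor under a vector bundle
\[
\Spec R_0\to S
\]
with affine total space. Pullback along it is an isomorphism on $K_0$ and commutes with $F^*$. Let $R$ be the perfection of $R_0$. The group $K_0(R)$ is the colimit of copies of $K_0(R_0)$ along $F^*$. So Corollary~\ref{cor:perfect}, applied to the base change of $\ca$ to $R$, shows that
\[
(F^*)^{n+1}x=(F^*)^{n}x
\]
for some $n$. For a line bundle $L$, we have $F^*L=L^{\ten p}$. By the splitting principle, it follows that $c_i(F^*y)=p^ic_i(y)$ for all $y\in K_0(S)$. We have proved the following theorem, which contains~(\ref{eq:Frobenius}).

\begin{theo}\label{thm:charp}
There is an integer $n$ such that $(F^*)^n(F^*x-x)=0$ in $K_0(S)$. For each $i>0$, we have
\[
p^{ni}(p^i-1)\,c_i(x)=0\quad\text{in }\CH^i(S).
\]
\end{theo}

For example, suppose that $\ca$ is degenerate and that, like a K3 surface, it has Hochschild homology only in degrees $-2$, $0$ and $2$, where $\HH_2=L$ is a line bundle and $\HH_{-2}=L^{-1}$. Then the total Chern class of $\HH_0$ in $\CH^*(S)_\Q$ is $(1-c_1(L)^2)^{-1}$.

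\section{Bernoulli denominators}

Let $S$ be a smooth quasi-projective variety over $\C$ and let $\ca$ be smooth and proper over $S$. By the relative form \cite{Mathew} of Kaledin's degeneration theorem \cite{Kaledin}, the sheaves $\HH_n(\ca/S)$ are locally free and $\ca$ is degenerate.

\begin{theo}\label{thm:charzero}
For each $i>0$, the integer $w_i$ kills the classes $c_i(H^{\ev})$, $c_i(H^{\odd})$ and $c_i(h(\ca))$ in $H^{2i}(S(\C),\Z)$. For each odd prime $\ell$, there are $S$ and $\ca$ such that the order of $c_i(H^{\ev})$ is the largest power of $\ell$ dividing $w_i$.
\end{theo}

\begin{proof}
A Jouanolou torsor is a homotopy equivalence on complex points, so we may assume that $S$ is affine. By To\"en's theorem \cite{Toen}, a smooth and proper dg algebra over a filtered colimit of commutative rings is defined over one of them. Hence there are a finitely generated subring $\Lambda\subset\C$, a smooth affine model $f:\cs\to\Spec\Lambda$ of $S$, and a smooth and proper model of $\ca$ over $\cs$. The Hochschild homology modules of this model are finitely generated. By faithfully flat descent, they become projective after tensoring with the fraction field of $\Lambda$. After inverting an element of $\Lambda$, we may thus assume that they are projective. Since $\mathcal O(\cs)\to\mathcal O(S)$ is injective, the model is then degenerate, and so is its restriction to each fibre of $f$. Let $x\in K_0(\cs)$ be one of the three classes under consideration.

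Fix an integer $N\geq1$. By the generic base change theorem \cite{Deligne}, after inverting a further element of $\Lambda$, we may assume that $N$ is invertible in $\Lambda$, that the sheaf
\[
R^{2i}f_*\bigl(\Z/N(i)\bigr)
\]
is locally constant, and that its formation commutes with base change. The class $c_i(x)$ defines a section $c$ of this sheaf. For all but finitely many primes $p$, there is a closed point $s$ of $\Spec\Lambda$ of residue characteristic $p$, and then $p$ does not divide $N$. Theorem~\ref{thm:charp}, applied to the components of the fibre $\cs_s$, shows that $(p^i-1)c$ vanishes at $s$. As $\Spec\Lambda$ is connected, it vanishes everywhere. Taking the stalk at the given complex point, we get
\[
(p^i-1)\,c_i(x)=0\quad\text{in }H^{2i}(S(\C),\Z/N).
\]
By Dirichlet's theorem, these primes $p$ represent all elements of $(\Z/N)^\times$. Let $d$ be the greatest common divisor of $N$ and the numbers $p^i-1$. Since $(\Z/N)^\times$ surjects onto $(\Z/d)^\times$, the exponent of the latter group divides $i$, so $d$ divides $w_i$. Thus $w_ic_i(x)$ vanishes modulo $N$. This holds for every $N$, and $H^{2i}(S(\C),\Z)$ is finitely generated. Hence $w_ic_i(x)=0$.

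For the second claim, we use the representations which occur in \cite{EckmannMislin}. Let $\ell^a$ be the largest power of $\ell$ dividing $w_i$; we may assume that $a\geq1$. Then $i=m(\ell-1)\ell^{a-1}$ for some integer $m$. Let $G$ be the group of $\ell^a$-th roots of unity and put
\[
S=(\mathbb A^{i+1}\setminus\{0\})/G.
\]
The space $S(\C)$ has the homotopy type of a lens space. If $\xi$ is the first Chern class of the tautological character, then for $0<j\leq i$ the group $H^{2j}(S(\C),\Z)$ is cyclic of order $\ell^a$ with generator $\xi^j$.

The regular representation of $G$ is $\rho\oplus\tau$, where $\rho$ is the sum of the faithful characters and $\tau$ is the regular representation of the quotient of order $\ell^{a-1}$. The total Chern class $c(\tau)$ has finite multiplicative order, so we can choose $M\geq0$ with $c(\tau)^{m+M}=1$. The permutation representation
\[
V=(\rho\oplus\tau)^{\oplus m}\oplus\tau^{\oplus M}
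\]
comes from a finite \'etale cover $X\to S$. For $\ca=\per(X)$, the bundle $H^{\ev}$ is the one associated with $V$, and its total Chern class is $c(\rho)^m$. Since $\rho^{\oplus m}$ has rank $i$, we find
\[
c_i(H^{\ev})=\Bigl(\prod_{j\in(\Z/\ell^a)^\times}j\Bigr)^m\xi^i,
\]
which has order $\ell^a$.
\end{proof}

\section{Admissible subcategories}

Let $S$ be a smooth quasi-projective variety over any field, $\pi:X\to S$ a smooth projective morphism of relative dimension $n$, and $\ca$ an admissible $S$-linear subcategory of $\per(X)$. Let $\iota$ be the inclusion of $\ca$ and $q$ one of its adjoints. The functor $\iota q$ is given by a kernel $P\in\per(X\times_SX)$, whose convolution with itself is isomorphic to $P$. The Hochschild complex of $\ca$ is the trace of its identity functor $q\iota$, and traces are invariant under cyclic permutation. Hence
\[
\HH(\ca/S)\cong R\pi_*L\Delta^*P,
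\]
where $\Delta$ is the diagonal.

Let $C=\CH^*(X\times_SX)_\Q$ be the ring of relative correspondences, graded so that $C^j=\CH^{n+j}(X\times_SX)_\Q$. The map
\[
\tr=\pi_*\Delta^*:C\to\CH^*(S)_\Q
\]
sends $C^j$ to $\CH^j(S)_\Q$ and satisfies $\tr(\alpha\beta)=\tr(\beta\alpha)$. Put
\[
e=\ch(P)\cdot\mathrm{pr}_2^*\td(X/S).
\]
By the Grothendieck--Riemann--Roch theorem, $e$ is an idempotent of $C$ and
\[
\tr(e)=\ch(h(\ca)).
\]

We now use the classical fact that a trace vanishes on the derivative of an idempotent. Let $D$ be the derivation of $C$ which multiplies $C^j$ by $j$. From $e^2=e$, we get $De=(De)e+e(De)$, whence $e(De)e=0$. It follows that
\[
\sum_jj\,\ch_j(h(\ca))=\tr(De)=2\tr\bigl(e(De)e\bigr)=0.
\]
So $\ch_j(h(\ca))$ vanishes for all $j>0$. Since the Chern character is an isomorphism $K_0(S)_\Q\to\CH^*(S)_\Q$, we obtain the first case of the next theorem. The second case is Theorem~\ref{thm:charp}.

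\begin{theo}
Let $\ca$ be a smooth and proper dg category over a smooth quasi-projective variety $S$. Suppose that $\ca$ is an admissible $S$-linear subcategory of $\per(X)$ for some $X$ smooth and projective over $S$, or that the ground field has positive characteristic. Then the class of $\HH(\ca/S)$ in $K_0(S)$ differs from its rank by a torsion element.
\end{theo}

\end{document}
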